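\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}

\begin{document}

\title[First intersection of independent renewals]{Necessary and sufficient conditions for the local asymptotics of the first intersection of independent renewals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the intersection of $d\geq2$ independent renewal processes. Alexander and Berger found the asymptotics of $\bP(\rho_1=n)$ when the inter-arrival laws have regularly varying point probabilities. We assume only regularly varying tails, and give necessary and sufficient conditions for these asymptotics to hold. When the tail exponents are positive and at least two are below $1$, the condition is an explicit non-concentration bound of Caravenna--Doney type. It follows from Doney's upper bound, and for some recurrent intersections of three or more processes it holds automatically. In contrast, for identically distributed processes with finite mean, the hypothesis of Alexander and Berger is necessary.
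\end{abstract}

\maketitle

\section{Intersection of independent renewals}

Let $\tau^{(1)},\dots,\tau^{(d)}$, $d\geq 2$, be independent discrete renewal processes started at $0$. Their common points form a renewal process $\rho$, and we are interested in the point probabilities of its first positive point $\rho_1$.

Such intersections arise in second moment computations for pinning models \cite{Giac} and, with general $d$, in the extreme value theory of long range dependent processes \cite{BW,SW}. The renewal mass function of $\rho$ is a product, and $\bP(\rho_1>n)$ can often be deduced from it by a Tauberian theorem. Point probabilities cannot be recovered in this way, see \cite[Section 4.3]{ABzero}. Alexander and Berger \cite[Theorems 1.2 and 1.5]{AB} determined the asymptotics of $\bP(\rho_1=n)$ for $d=2$ under the local hypothesis
\begin{equation}\label{local}
\bP(\tau^{(i)}_1=n)=\varphi_i(n)\,n^{-(1+\ga_i)},\qquad \ga_i\geq0,\quad \varphi_i\text{ slowly varying}.
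\end{equation}
Their conclusion has the same form, so it can be iterated to any $d$. We know of no local result for a recurrent intersection under a weaker hypothesis.

For the strong renewal theorem, local hypotheses have been weakened step by step \cite{GL,Doney}, down to the necessary and sufficient condition of Caravenna and Doney \cite{CD}. Our purpose is to reach the same point for $\bP(\rho_1=n)$.

\subsection{Setting of the paper}

Each $\tau^{(i)}$ is recurrent and aperiodic. We omit the index $i$ when only one process is under discussion, and write
\[
f_n=\bP(\tau_1=n),\qquad r_n=\bP(\tau_1>n),\qquad \mu_n=\sum_{k=0}^n r_k,\qquad u_n=\bP(n\in\tau).
\]
For the intersection we write
\[
g_n=\bP(\rho_1=n),\qquad q_n=\bP(\rho_1>n),\qquad w_n=\prod_{i}u^{(i)}_n,\qquad W_n=\sum_{k=0}^nw_k ,
\]
and we put $v^{(i)}_n=\prod_{l\neq i}u_n^{(l)}$. In place of \eqref{local}, our standing assumption is that
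\begin{equation}\label{tails}
r^{(i)}\text{ is regularly varying with index }-\ga_i,\qquad 0\leq\ga_1\leq\dots\leq\ga_d .
\end{equation}
Let $\theta_i=(1-\ga_i)_+$. When $\ga_1>0$, define
\[
\bar u_n=\frac{1}{\Gamma(1-\theta)\Gamma(1+\theta)\,\mu_n},
\]
and build $\bar v,\bar w,\bar W$ from the $\bar u^{(i)}$ as $v,w,W$ are built from the $u^{(i)}$. We say that $\tau$ satisfies the \emph{strong renewal theorem} (SRT) if $u_n\sim\bar u_n$. Finally, set
\[
\gb=\Big(1-\sum_i\theta_i\Big)_+,\qquad \kappa_i=1-\theta_i-\gb,\qquad b^{(i)}_n=(n+1)\big(\bar u^{(i)}_n/\bar W_n\big)^2 .
\]
The sequences $\bar u$, $\bar W$, $b$ are regularly varying with indices $-\theta$, $\gb$, $2\kappa-1$. We have $\kappa_i>0$ if $\ga_l<1$ for some $l\neq i$, and $\kappa_i=0$ otherwise.

\subsection{Main results}

\subsubsection*{Case of at least two exponents below $1$}
Here the criterion is a separate condition on each law:
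\begin{equation}\label{C}
\lim_{\gd\to0}\ \limsup_{n\to\infty}\ \frac{\bar W_n^2}{\bar u^{(i)}_n}\sum_{0\leq j\leq\gd n}b^{(i)}_j\,f^{(i)}_{n-j}=0 .\tag{$\mathrm C_i$}
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{tails} with $0<\ga_1\leq\ga_2<1$. Then $g$ is regularly varying if and only if \eqref{C} holds for every $i$. In that case $w_n\sim\bar w_n$ and
\begin{equation}\label{asymp}
\bP(\rho_1=n)\sim\frac{\sin(\pi\gb)}{\pi\gb}\,\frac{w_n}{W_n^2},
\end{equation}
the first factor being $1$ if $\gb=0$.
\end{theorem}

When $\bar W$ is bounded, \eqref{C} is the condition of \cite{CD}, and the theorem can be deduced from \cite{ABzero,CD}. The new content is the recurrent case. Here are three illustrations, in which we use that $n\bar u_nr_n$ is bounded.

\smallskip
{\bf 1.} Doney's condition $f_n=O(r_n/n)$, assumed for instance in \cite{BW}, makes the $\limsup$ in \eqref{C} of order at most $\gd^{2\kappa}$. So this upper bound on each law is enough for \eqref{asymp}.

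\smallskip
{\bf 2.} For two processes with exponents $\ga,\tilde\ga<1$, $\ga+\tilde\ga>1$, and tails $r,\tilde r$, the criterion is
\[
\lim_{\gd\to0}\limsup_{n\to\infty}\frac1{n\,r_n\tilde r_n^2}\sum_{j\leq\gd n}(j+1)\,\tilde r_j^2\,f_{n-j}=0,
\]
together with the same condition with the two processes exchanged.

\smallskip
{\bf 3.} If $\kappa_i>1/2$, the $\limsup$ is $O(\gd^{2\kappa-1})$, so \eqref{C} is automatic. If $\kappa_i<1/2$ and $\ga_i<1$, it is not. Indeed, the term $j=0$ requires $f_n\leq r_nn^{2\kappa-1+o(1)}$. This fails, with no change in the tail asymptotics, if for large $k$ the mass of $((1-\gep_k)2^k,2^k]$ is moved to $2^k$, with $\gep_k\to0$ slowly. For $d$ copies of one process, \eqref{asymp} therefore holds \emph{with no local hypothesis} when
\[
\tfrac12<\ga<1-\tfrac1{2(d-1)} .
\]
For $d\geq3$ this range includes recurrent intersections. For $d=2$, \eqref{asymp} can fail for every $\ga\in(1/2,1)$, although the SRT always holds there.

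\subsubsection*{Case of at most one exponent below $1$}
Let $a^{(i)}_n=\bP(n\in\tau^{(i)},\rho_1>n)$; its generating function is that of $u^{(i)}$ divided by that of $w$. With $*$ denoting convolution, put
\[
J^{(i)}_n(\gd)=v^{(i)}_n\sum_{j\leq\gd n}(a^{(i)}*a^{(i)})_j\,f^{(i)}_{n-j},\qquad
p^{(i)}_n=\sum_{j\leq n}(a^{(i)}*a^{(i)})_j\,(n-j)f^{(i)}_{n-j},
\]
and $J_n(\gd)=\sum_iJ_n^{(i)}(\gd)$. We omit $\gd$ when $\gd=1/8$. Let also
\[
\gamma_n=\frac{\ga_1}{n}\sum_{i}r^{(i)}_n\prod_{l\neq i}\mu^{(l)}_n .
\]

\begin{theorem}\label{thm:two}
Assume \eqref{tails} with $\ga_2\geq1$.

(i) If $\ga_1>0$, then $g$ is regularly varying if and only if $J_n\sim\gamma_n$, and in that case $g_n\sim\gamma_n$. If all the means are finite, then $g_n=J_n+o(\gamma_n)$ with no further assumption.

(ii) If $\ga_1=0$, then $g$ is regularly varying if and only if $p^{(1)}$ is slowly varying, and in that case $g_n\sim v^{(1)}_np^{(1)}_n/n\sim w_n/W_n^2$.
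\end{theorem}

We check in Sections \ref{sec:two} and \ref{sec:zero} that \eqref{local} implies these conditions, so Theorems \ref{thm:main} and \ref{thm:two} contain \cite[Theorem 1.5]{AB}. The kernels in Theorem \ref{thm:two} are less explicit than in Theorem \ref{thm:main}. In the principal cases they can be eliminated.

\begin{theorem}\label{thm:explicit}
Assume \eqref{tails} with $\ga_1>0$ and $\ga_2\geq1$. Suppose either that the $d$ processes have the same law, or that $\ga_1<1$ and \eqref{C} holds for $i\geq2$ (which is automatic if $\ga_1<1/2$). Let $K=r^{(2)}*r^{(2)}*\dots*r^{(d)}*r^{(d)}$. Then $g$ is regularly varying if and only if
\begin{equation}\label{K}
\sum_{j\leq n/8}K_j\,f^{(1)}_{n-j}\sim\frac{\ga_1r_n^{(1)}}{n}\prod_{l\geq2}\big(\mu_n^{(l)}\big)^2 .
\end{equation}
If $\tau^{(2)},\dots,\tau^{(d)}$ have finite means, this happens if and only if $f^{(1)}$ is regularly varying.
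\end{theorem}

For identically distributed processes we thus have an explicit answer for all $\ga>0$ and all $d$.

\begin{rem}
The condition in Theorem \ref{thm:two}(i) cannot be split into one condition per law, because irregularities may cancel. Take $d=2$, $\ga>1$ and $f^{(i)}_n=c_in^{-1-\ga}(1+\gep_i(-1)^n)$, with $\gep_1=t$, $\gep_2=t-\frac12$. Then $J_n=\gamma_n+(c(-1)^n+o(1))n^{-1-\ga}$, where $c$ is a positive multiple of
\[
\sum_{i=1,2}\frac{c_i\gep_i}{\mu_\infty^{(3-i)}}\Big(1-\sum_n(-1)^nf^{(i)}_n\Big)^{-2}.
\]
By continuity this vanishes for some $t\in(0,\frac12)$. Then $g$ is regularly varying, while neither $f^{(i)}$ is.
\end{rem}

\begin{rem}
The only exponents not covered are $\ga_1=0$, $\ga_2<1$. There, Cauchy--Schwarz gives $\sum_{k\leq n}\sqrt{w_k}\leq n^{\ga_2/2+o(1)}$, so a regularly varying $w$ is summable. By the results recalled in Section \ref{sec:background}, $g$ is then regularly varying if and only if $w$ is, and this forces $\rho$ to be transient. We do not have a criterion in terms of the $f^{(i)}$ in this case.
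\end{rem}

\subsection{Increments of the renewal mass function}

One ingredient of the proofs sharpens the case $\ga=1$ of \cite[Theorem 1.6]{AB}, where coupling gives $|u_n-u_{n-1}|=O(r_n)$ under \eqref{local}. For densities, under additional smoothness assumptions, a result of this kind is due to Topchii \cite{Top}.

\begin{proposition}\label{prop:incr}
Let $\tau$ satisfy \eqref{tails} with $\ga=1$. Fix $\eta\in(0,1)$ and let $h_n=r_n+\sum_{j\leq n/2}\big(\frac n{j+1}\big)^\eta f_{n-j}$. Then
\begin{equation}\label{incr}
u_{n-1}-u_n=\mu_n^{-2}\big(r_n+o(h_n)\big).
\end{equation}
In particular $u_{n-1}-u_n\sim r_n/\mu_n^2$ if $f_n=O(r_n/n)$.
\end{proposition}

\subsection{Organization of the paper and idea of the proof}

The proof in \cite{AB} stretches a long gap, which requires comparing nearby values of $f$. We start instead from the classical identity obtained by differentiating the generating function of a renewal sequence. It reads $ng_n=L^2(nw_n)$, where $Lx=x-g*x$ behaves like a derivative of order $\gb$. Likewise $L^2(nu_n)=p_n$, which is an average of $f$ against a \emph{nonnegative} kernel. Since $w$ is a product, we need a Leibniz rule for $L^2$. Its remainder is regular as soon as the $u^{(i)}$ satisfy a H\"older estimate. For positive exponents, this estimate follows from either side of the equivalence to be proved, so one expansion yields both necessity and sufficiency.

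Section \ref{sec:background} collects known results. Section \ref{sec:lower} gives lower bounds, Section \ref{sec:smooth} the H\"older estimate and Proposition \ref{prop:incr}, and Section \ref{sec:leibniz} the Leibniz rule. The theorems are proved in Sections \ref{sec:main}--\ref{sec:explicit}.

\section{Background on renewal and reverse renewal theorems}\label{sec:background}

We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorems \cite{BGT}. In particular $nr_n/\mu_n\to\theta$, and $\sum_{k\leq n}kf_k\sim(1-\theta)\mu_n$ if $\ga>0$. We also use two standard facts on nonnegative sequences $x,y$. If they are regularly varying with indices $>-1$, then $(x*y)_n\sim c\,nx_ny_n$ for some $c>0$. If their partial sums $X,Y$ are slowly varying, then $x*y$ has partial sums $\sim X_nY_n$; if $x,y$ are also regularly varying, then
\begin{equation}\label{svconv}
(x*y)_n\sim x_nY_n+y_nX_n .
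\end{equation}

\subsection{On renewal theorems}

Under \eqref{tails}, $U_n=\sum_{k\leq n}u_k$ is regularly varying with index $1-\theta$. The SRT holds if $\ga>1/2$ \cite{EFP,Eric,GL}. For every $\ga>0$, by \cite{GL},
\begin{equation}\label{GL}
\liminf_{n\to\infty} u_n/\bar u_n=1,\quad\text{and}\quad u_n/\bar u_n\to1\text{ along a set of density one}.
\end{equation}
For $0<\ga\leq1/2$, by \cite[Theorem 1.4]{CD}, the SRT holds if and only if
\begin{equation}\label{CD}
\lim_{\gd\to0}\limsup_{n\to\infty}\frac1{\bar u_n}\sum_{j\leq\gd n}(j+1)\bar u_j^2f_{n-j}=0 .
\end{equation}
If the mean is finite, then $u_{n-1}-u_n\sim r_n/\mu_\infty^2$. This is \cite[Theorem 1]{CNW}, applied to the law $r/\mu_\infty$ and the function $1/x$; see also \cite{EO}. From Section \ref{sec:two} on, we set $h=r$ when the mean is finite, so that \eqref{incr} holds for all $\ga\geq1$.

Finally, for any renewal process, recurrent or not, regular variation of $g$ implies that of $w$. See \cite{CNW,Doney,Eric,Nag}, summarized in \cite[Section 2.1]{AB}.

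\subsection{On reverse renewal theorems}

The following hold for any aperiodic renewal process. If $W$ is regularly varying with index $\gb\in[0,1)$, then \cite[Theorem 8.7.3]{BGT}
\begin{equation}\label{tauber}
q_nW_n\to\frac{\sin(\pi\gb)}{\pi\gb}.
\end{equation}
If $w$ is regularly varying and $W$ is slowly varying, then for some $\gep_n\to0$ the average of $g$ over $((1-\gep_n)n,n]$ is asymptotic to $w_nq_n^2$; in the transient case $g_n\sim w_nq_n^2$ \cite[Theorems 1.3 and 1.4]{ABzero}. If $w_\infty=\lim w_n>0$ and $w_n-w_\infty$ is regularly varying with index $1-\ga<0$, then by \cite{Frenk}, as stated in \cite[Proposition 4.1]{AB},
\begin{equation}\label{Frenk}
q_n\sim(\ga-1)(w_n-w_\infty)/(nw_\infty^2).
\end{equation}

\begin{lemma}\label{lem:const}
Let $w$ be regularly varying, and let $W$ have index $\gb<1$. Then $g$ is regularly varying if and only if $g_n/(w_nq_n^2)$ has a finite limit, and in that case \eqref{asymp} holds.
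\end{lemma}

\begin{proof}
For $\gb=0$, use the averaged result just quoted. For $\gb>0$, \eqref{tauber} gives $nw_nq_n\to\sin(\pi\gb)/\pi$. Since $q$ has index $-\gb$, $g$ is regularly varying if and only if $ng_n/q_n$ converges, and the limit can only be $\gb$.
\end{proof}

\subsection{Notation and identities}

Sequences vanish at negative indices, and real indices are rounded down. Constants $c,C>0$ may change from line to line, and bounds in terms of $u_n,v_n,w_n$ are meant for large $n$. We write $\hat x(z)=\sum x_nz^n$ and
\[
Dx_n=nx_n,\qquad \Delta_kx_n=x_n-x_{n-k},\qquad Lx=x-g*x=\sum_{1\leq k\leq\infty}g_k\Delta_kx ,
\]
with $\Delta=\Delta_1$, $\Delta_\infty x=x$ and $g_\infty=\bP(\rho_1=\infty)$. Decomposing according to $\rho_1$ gives $Lu=a$, and $Lw_n=0$ for $n\geq1$. Differentiating $\hat u=1/(1-\hat f)$ and $\hat w=1/(1-\hat g)$ gives
\begin{equation}\label{ident}
Du=u*u*Df,\qquad L^2Du=a*a*Df=p,\qquad L^2Dw=Dg .
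\end{equation}
Let $A_n=\sum_{k\leq n}a_k$. Since $\hat a=\hat u/\hat w$, Karamata's theorem gives $A_n\asymp U_n/W_n$ when $W$ is regularly varying, and $A_n\sim U_n/W_n$ when $U$ and $W$ have the same index. If $\ga_1>0$ and $\kappa_i=0$, then $v$ is slowly varying and $U$ has positive index, so
\begin{equation}\label{An}
W_n\sim v_nU_n,\qquad A_n\sim1/v_n .
\end{equation}

The sequences $w$ and $a*a$ may vanish at small indices. We handle this by \emph{shifting}. If $x_j\geq c\bar x_j$ for $j\geq j_0$, with $\bar x$ positive and regularly varying, then $\bar x_j\leq Cx_{j+j_0}$ for all $j\geq0$. For $x,y\geq0$ it follows that $\sum_{j\leq k}\bar x_jy_{n-j}\leq C\sum_{j\leq k+j_0}x_jy_{n+j_0-j}$.

\section{Lower bounds: one large gap}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Suppose that $\ga_1>0$ and that each $\tau^{(i)}$ satisfies the SRT. For large $n$ we have $g_n\geq cJ_n$. If $\kappa_i>0$, then also $a^{(i)}_n\geq c\bar u^{(i)}_n/\bar W_n$, and hence $(a^{(i)}*a^{(i)})_n\geq cb^{(i)}_n$.
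\end{lemma}

\begin{proof}
We begin with a reverse form of \cite[Lemma A.1]{AB}. Let $x,x'\leq n/8$, and let $S\subset[0,x]$ and $S'\subset[0,x']$ contain $0$. We claim that
\begin{equation}\label{bridge}
\bP\big(\tau\cap[0,x]=S,\ (n-\tau)\cap[0,x']=S'\big)\geq cu_n\,\bP(\tau\cap[0,x]=S)\,\bP(\tau\cap[0,x']=S').
\end{equation}
Let $y=\max S$, $y'=\max S'$, and let $\Pi$ be the product of $f$ over the gaps of $S$ and $S'$. The two probabilities on the right have product $\Pi r_{x-y}r_{x'-y'}$. The left side is at least
\[
\Pi\sum_{x-y<k\leq n/4}\ \sum_{x'-y'<k'\leq n/4}f_kf_{k'}u_{n-y-y'-k-k'}\geq c\,\Pi u_n(r_{x-y}-r_{n/4})(r_{x'-y'}-r_{n/4}).
\]
As $r_{n/4}\leq(1-c)r_{n/8}$, \eqref{bridge} follows. By independence, it can be applied to several processes at once.

Fix $i$. For $x+x'\leq n/8$, consider the event that $\rho_1=n$ and that $x$, $n-x'$ are consecutive points of $\tau^{(i)}$. These events are disjoint. By \eqref{bridge} for the processes $\tau^{(l)}$, $l\neq i$, each has probability at least $cv_na_xa_{x'}f_{n-x-x'}$. Summing gives $g_n\geq cJ_n^{(i)}$.

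Now let $\kappa_i>0$ and $\sigma=\bigcap_{l\neq i}\tau^{(l)}$. Its renewal function $V_n=\sum_{k\leq n}v_k$ has index less than $1$, so $\bP(\sigma_1>n)\asymp1/V_n$. Decompose according to the last point $y$ of $\sigma$ in $[0,n]$, and apply \eqref{bridge} to $\tau^{(i)}$ with $x=y$, $x'=0$:
\[
a_n\geq cu_n\,\bP(\sigma_1>n)\sum_{y\leq n/8}\bP(y\in\sigma,\rho_1>y).
\]
The summand has generating function $\hat v/\hat w$, so the sum is of order $V_n/W_n$. Since $W_n\asymp\bar W_n$, we are done.
\end{proof}

\section{Smoothness of the renewal mass function}\label{sec:smooth}

Let $\Omega$ be a positive nondecreasing sequence, regularly varying with index in $[0,1)$. Say that $x$ is \emph{$\Omega$-smooth with envelope $\bar x$}, a positive regularly varying sequence, if
\[
|x_n|\leq C\bar x_n,\qquad\text{and}\qquad|\Delta_kx_n|\leq C\bar x_n\,\Omega_k/\Omega_n\quad\text{for }1\leq k\leq n/2 .
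\]
For $k>n/2$ we have $\Omega_n\leq C\Omega_k$, so the definition implies
\begin{equation}\label{smooth}
|\Delta_kx_n|\leq C\,\Omega_k\big((\bar x/\Omega)_n+(\bar x/\Omega)_{n-k}\big)\qquad\text{for all }k\geq1,\ n\geq0 .
\end{equation}
Products of smooth sequences are smooth, with the product envelope. Since $k/n\leq C\Omega_k/\Omega_n$ for $k\leq n$, we may also multiply or divide by $n$.

We use a Fourier bound of the type found in \cite{Eric,GL}. Let $\ga>0$. For $|t|\leq\pi$, put $\zeta=\frac1n+\mathrm it$, $z=e^{-\zeta}$ and $N=\lceil1/|\zeta|\rceil\leq n$. Then
\begin{equation}\label{fourier}
|1-z|\asymp1/N,\qquad|\hat u(z)|\leq CN\bar u_N .
\end{equation}
For bounded $N$, the second bound is aperiodicity. Let $N$ be large. If $\ga<1$, then $\operatorname{Re}(1-z^k)\geq c$ for $N<k\leq2N$, so $|1-\hat f(z)|\geq c(r_N-r_{2N})\geq c\mu_N/N$. If $\ga\geq1$, Abel summation of the terms $k>N$ gives
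\[
\frac{1-\hat f(z)}{1-z}=\sum_kr_kz^k=\mu_N+O\Big(\frac1N\sum_{k\leq N}kr_k+Nr_N\Big)\sim\mu_N .
\]
This proves \eqref{fourier}. By Cauchy's formula and Potter's bounds, if $\phi$ is regularly varying with index greater than $1$,
\begin{equation}\label{cauchy}
|\hat x(z)|\leq M\phi(N)\text{ for all }|t|\leq\pi\quad\Longrightarrow\quad|x_n|\leq C_\phi M\phi(n)/n .
\end{equation}

\begin{lemma}\label{lem:holder}
Let $\ga>0$, and suppose that the SRT holds and that for some $\gd>0$
\begin{equation}\label{H}
\sum_{j\leq\gd n}\frac{(j+1)\bar u_j^2}{\Omega_j}f_{n-j}\leq C\frac{\bar u_n}{\Omega_n}.
\end{equation}
Then $u$ is $\Omega$-smooth with envelope $\bar u$. The hypotheses always hold if $\ga\geq1$.
\end{lemma}

\begin{proof}
If $\ga\geq1$, the kernel in \eqref{H} has positive index, so the sum is at most $Cn\bar u_n^2r_n/\Omega_n\leq C\bar u_n/\Omega_n$.

We show by downward induction on $\ell$ that $u^{*\ell}$ is smooth with envelope $(n+1)^{\ell-1}\bar u_n^\ell$. The bound on $u^{*\ell}$ itself follows from the SRT. If $\ell(1-\theta)>2$, then \eqref{fourier} and \eqref{cauchy} give $|\Delta u^{*\ell}_n|\leq Cn^{\ell-2}\bar u_n^\ell$, which starts the induction.

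Suppose the claim holds for $\ell+1$, with $\ell\geq1$. Since $Du^{*\ell}=\ell\,u^{*(\ell+1)}*Df$, \eqref{smooth} gives
\[
|\Delta_kDu^{*\ell}_n|\leq C\Omega_k(H_n+H_{n-k}),\qquad H_n=\sum_{j\leq n}\frac{(j+1)^\ell\bar u_j^{\ell+1}}{\Omega_j}(n-j)f_{n-j}.
\]
The sequence $(j+1)\bar u_j$ is nondecreasing. Using \eqref{H} for $j\leq\gd n$, and $\sum_{k\leq n}kf_k\leq C/\bar u_n$ for $j>\gd n$, we get $H_n\leq Cn^\ell\bar u_n^\ell/\Omega_n$. So $Du^{*\ell}$ is smooth with envelope $(n+1)^\ell\bar u_n^\ell$, and we divide by $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:incr}]
Let $y=\Delta(u*u)$. The generating function of $Dy$ is $-z\hat u^2+2(1-z)\hat u^3\widehat{Df}$. For $|z|=e^{-1/n}$ we have $|\widehat{Df}(z)|\leq C\mu_n$, so this function is bounded by $C\mu_nN^2\bar u_N^3$. As $|1-z^k|\leq C(k/N)^{1/2}$, \eqref{cauchy} applied to $Dy$ and to $\Delta_kDy$ gives
\[
|y_n|\leq C\mu_n^{-2},\qquad|\Delta_ky_n|\leq C(k/n)^{1/2}\mu_n^{-2}\quad(k\leq n/2).
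\]
The partial sums of $y$ are $(u*u)_n\sim n\mu_n^{-2}$. Averaging over $((1-\gep)n,n]$ and letting $\gep\to0$, we get $y_n\sim\mu_n^{-2}$. So $y$ is slowly varying, and uniformly in $j,k\leq n/2$,
\[
|y_{n-k}-y_n|\leq o(1)\,(k/n)^{1/4}y_n,\qquad|y_j-y_n|\leq o(1)\,\big(n/(j+1)\big)^\eta y_n .
\]
Now $\Delta Du=y*Df$, $u=y*r$ and $\sum_{k=1}^n(kf_k-r_{k-1})=-nr_n$. Therefore
\[
n\Delta u_n=-nr_ny_n+\sum_{k=1}^n(y_{n-k}-y_n)(kf_k-r_{k-1}).
\]
The terms $k\leq n/2$ contribute $o(nr_ny_n)$, because $\sum_{k\leq n}(k/n)^{1/4}(kf_k+r_{k-1})=O(nr_n)$ when $\ga=1$. The others contribute $o(nh_ny_n)$.
\end{proof}

For later use, exchanging the order of summation gives
\begin{equation}\label{sumh}
\sum_{n-k<m\leq n}h_m\leq Cnr_n(k/n)^{1-\eta}\qquad(1\leq k\leq n/2).
\end{equation}

\section{A Leibniz rule for $L^2$}\label{sec:leibniz}

Suppose that $\ga_1>0$ and that each $\tau^{(i)}$ satisfies the SRT. For a given large $n$ and $0\leq m\leq n$, put $\xi^{(i)}_m=u^{(i)}_m/u^{(i)}_n-1$ and
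\[
R_m=\frac mn\Big(\frac{w_m}{w_n}-1-\sum_i\xi^{(i)}_m\Big)=\frac mn\sum_{I\subset\{1,\dots,d\},\,|I|\geq2}\ \prod_{i\in I}\xi^{(i)}_m .
\]
Thus $R$ is a linear combination of the sequences $Dx/(nx_n)$, for $x=w,u^{(i)},\ind$, with coefficients $1,-1,d-1$. By \eqref{ident} and $L\ind=q$,
\begin{equation}\label{leibniz}
L^2R_n=\sum_{k,l}g_kg_l\,\Delta_k\Delta_lR_n=\frac{g_n}{w_n}-\sum_i\frac{p^{(i)}_n}{nu^{(i)}_n}+(d-1)\frac{(q*q)_{n-1}}n .
\end{equation}
The $\bar u^{(i)}$ are nonincreasing, so for $0\leq m\leq n$
\begin{equation}\label{Rsize}
1\leq\frac{\bar u_m}{\bar u_n}\leq\frac{\bar w_m}{\bar w_n},\qquad|R_m|\leq C\,\frac mn\,\frac{\bar w_m}{\bar w_n}.
\end{equation}

The point is that $R$ vanishes to second order at $n$. Suppose that $|\Delta_ku^{(i)}_m|\leq Cu^{(i)}_n\omega_k$ for all $i$, $k\leq n/4$ and $m\in[3n/4,n]$, with $\omega_k\leq1$ nondecreasing in $k$. For $k\leq l\leq n/4$, each $\xi^{(i)}$ is $O(\omega_l)$ at the points $n$, $n-k$, $n-l$, $n-k-l$. Hence
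\begin{equation}\label{bulk}
|\Delta_k\Delta_lR_n|\leq|\Delta_kR_n|+|\Delta_kR_{n-l}|\leq C\Big(\omega_k\omega_l+\frac kn\omega_l^2\Big).
\end{equation}

\begin{proposition}\label{prop:lin}
Suppose in addition that $\gb<1$, and that for some $s>1$ with $s\gb<1$, each $u^{(i)}$ is $\bar W^s$-smooth with envelope $\bar u^{(i)}$. Then:

(a) $(a^{(i)}*a^{(i)})_n/b^{(i)}_n$ has a finite limit, which is positive if $\kappa_i>0$;

(b) for each $\gd\in(0,1/8]$, $(g_n-J_n(\gd))/(w_nq_n^2)$ has a finite limit.
\end{proposition}

\begin{proof}
Let $\Omega=\bar W^s$ and $\omega_k=\Omega_{k\wedge n}/\Omega_n$. By \eqref{tauber}, $q_n\bar W_n$ has a positive finite limit. Given $\rho_1>\gd n$, the law of $\rho_1/n$ converges weakly on $[\gd,\infty]$, and the limit has no finite atom.

\smallskip
{\bf Step 1: short gaps.} Since $q_{k-1}\asymp1/\bar W_k$, for $m\leq n$ we have
\[
\sum_{k\leq m}g_k\omega_k\leq Cq_n^s\sum_{k\leq m}g_kq_{k-1}^{-s}\leq Cq_n^s\int_{q_m}^1t^{-s}\,dt\leq Cq_n\,\omega_m^{1-1/s}.
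\]
Let $E_\eta=\{k:\omega_k\leq\eta\}$. This is an initial segment, contained in $[1,n/4]$ for small $\eta$. We obtain
\begin{equation}\label{weights}
\sum_kg_k\omega_k\leq Cq_n,\qquad\sum_{k\in E_\eta}g_k\omega_k\leq C\eta^{1-1/s}q_n,\qquad\sum_{k\notin E_\eta}g_k\leq Cq_n/\eta .
\end{equation}

\smallskip
{\bf Step 2: $g$ does not concentrate.} The sequence $w$ is smooth and $Lw_n=0$, so
\[
\sum_{k>n/2}g_kw_{n-k}=w_nq_{n/2}+\sum_{k\leq n/2}g_k\Delta_kw_n\leq Cw_nq_n .
\]
After shifting, this gives
\begin{equation}\label{nonconc}
\sum_{k>n/4}g_k\bar w_{n'-k}\leq Cw_nq_n\qquad\text{for all }n'\leq n .
\end{equation}
Indeed, the sum vanishes unless $n'>n/4$, and the terms $k\leq2n'/3$ add up to at most $q_{n/4}\bar w_{n'/3}$.

\smallskip
{\bf Step 3: proof of (a).} For small $\gep$, let $a_n^\gep=\sum_kg_k(u_n-u_{n-k}\ind_{\{k\leq(1-\gep)n\}})\geq a_n$. For $k\leq\gd n$, $|\Delta_ku_n|/u_n$ is bounded both by $C\omega_k$ and by $C\gd+o(1)$. By \eqref{weights}, these $k$ contribute at most $C(\eta^{1-1/s}+\gd/\eta+o(1))u_nq_n$. Weak convergence applies to the other $k$, so
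\[
\frac{a^\gep_n}{u_nq_n}\to I(\gep)=(1-\gep)^{-\gb}+\int_0^{1-\gep}\big(1-(1-t)^{-\theta}\big)\gb t^{-1-\gb}\,dt .
\]

If $\kappa_i>0$, then $\bar v$ has negative index. By \eqref{nonconc},
\[
a_n^\gep-a_n\leq\frac C{\bar v_{\gep n}}\sum_{m<\gep n}g_{n-m}\bar w_m\leq C\frac{\bar v_n}{\bar v_{\gep n}}u_nq_n .
\]
Letting $\gep\to0$, we see that $a_n/(u_nq_n)$ has a finite limit. It is positive by Lemma \ref{lem:lower}. So $a$ is regularly varying with index $\kappa-1>-1$, and (a) follows.

If $\kappa_i=0$, then $\gb=1-\theta>0$ and $I(\gep)=(\gep/(1-\gep))^\gb$. Hence $a_n=o(u_nq_n)$. As $A_n\asymp nu_nq_n$, we get $(a*a)_n\leq2A_n\max_{n/2\leq m\leq n}a_m=o(b_n)$.

\smallskip
{\bf Step 4: $q_n^{-2}L^2R_n$ converges.} Apply \eqref{smooth} to $Dw$, $Du^{(i)}$ and $D\ind$. With \eqref{Rsize} and $(m+1)/\Omega_m\leq Cn/\Omega_n$, this gives
\[
|\Delta_kR_m|\leq C\omega_k(\bar w_m+\bar w_{m-k})/\bar w_n\qquad(k,m\leq n).
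\]
Let $k\leq n/4$. Using \eqref{bulk} and \eqref{weights} for $l\leq n/4$, and the last bound and \eqref{nonconc} for $l>n/4$, we get
\[
\sum_{l\geq k}g_l|\Delta_k\Delta_lR_n|\leq Cq_n\omega_k .
\]
So the pairs with $k\wedge l\in E_\eta$ contribute $O(\eta^{1-1/s}q_n^2)$ to \eqref{leibniz}.

Suppose $\gb>0$. Then the pairs with $k\wedge l\leq\gd n$ contribute $O(\gd^{\gb(s-1)}q_n^2)$. By \eqref{Rsize} and the SRT, $R_m-\Phi(m/n)\to0$ uniformly in $m\leq n$. Here $\Phi$ is the continuous function that vanishes for $t\leq0$ and equals $t^\gb-\sum_it^{1-\theta_i}+(d-1)t$ on $(0,1]$. By weak convergence, the sum over $k,l>\gd n$, divided by $q_n^2$, converges. Let $\gd\to0$.

Suppose $\gb=0$. We show that the pairs $k,l\notin E_\eta$ contribute $o(q_n^2)$. We have $\Delta_k\Delta_lR_n=R_{n-k-l}-R_{n-k}-R_{n-l}$, and we sort the terms $R_m$ according to $m$, using \eqref{weights} each time.
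\begin{itemize}
\item If $m\geq(1-\gep)n$, then $|R_m|\leq C\gep+o(1)$. The contribution is at most $(C\gep+o(1))q_n^2/\eta^2$.
\item If $\gep n\leq m<(1-\gep)n$, then $R_m$ is bounded, and $k$ or $l$ lies in $(\gep n/2,n]$. This interval has $g$-mass $o(q_n)$, so the contribution is $o(q_n^2)$.
\item If $0\leq m<\gep n$, then $|R_m|\leq C\gep\bar w_m/\bar w_n$, and one of the subtracted indices exceeds $n/4$. By \eqref{nonconc}, the contribution is at most $C\gep q_n^2/\eta$.
\end{itemize}
Letting $\gep\to0$ and then $\eta\to0$, we get the limit $0$.

\smallskip
{\bf Step 5: proof of (b).} The ratio $(q*q)_{n-1}/(nq_n^2)$ converges. By \eqref{leibniz} and Step 4, it remains to prove, for each $i$, the convergence of
\[
\frac{p_n}{nu_nq_n^2}-\frac{J^{(i)}_n(\gd)}{w_nq_n^2}=u_n\sum_{k<(1-\gd)n}kf_k\frac{(a*a)_{n-k}}{nu_n^2q_n^2}-nu_n\sum_{j\leq\gd n}f_{n-j}\frac{j(a*a)_j}{(nu_nq_n)^2}.
\]
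By \eqref{tails}, the masses $u_nkf_k$ at the points $k/n\in[0,1]$ converge weakly, to a finite measure with no atom in $(0,1]$. The masses $nu_nf_{n-j}$ at the points $j/n\in[0,1/8]$ converge weakly to a finite measure with no atom. By (a), both fractions on the right converge uniformly to continuous functions, provided $j/n$ is kept away from $0$. The second is also bounded, since $j(a*a)_j\leq CA_j^2\leq CA_n^2$. So both sums converge.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here $\gb<1$, and $\kappa_i>0$ for all $i$. We first show that either side of the equivalence implies that each $\tau^{(i)}$ satisfies the SRT and that, for some $\gd>0$,
\begin{equation}\label{apriori}
\sum_{j\leq\gd n}b_jf_{n-j}\leq C\bar u_n/\bar W_n^2 .
\end{equation}
Condition \eqref{C} gives \eqref{apriori} at once, and gives \eqref{CD} because $\bar W$ is increasing. Suppose instead that $g$ is regularly varying. Then so is $w/\bar w$. By \eqref{GL} this ratio tends to $1$ along a set of density one, so it tends to $1$. Each of its factors has lower limit $1$, so each factor tends to $1$. Lemmas \ref{lem:const} and \ref{lem:lower} now give $J_n\leq Cw_nq_n^2$ and, after shifting, \eqref{apriori}.

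Fix $s\in(1,2)$ with $s\gb<1$. Then \eqref{apriori} implies \eqref{H} with $\Omega=\bar W^s$, so Proposition \ref{prop:lin} applies. Put
\[
X_n=\frac{g_n}{w_nq_n^2},\qquad S_n(\gd)=\frac{J_n(\gd)}{w_nq_n^2}.
\]
By part (b), $X_n-S_n(\gd)$ converges for each $\gd$. By part (a) and shifting, the conditions \eqref{C} together are equivalent to
\begin{equation}\label{S0}
\lim_{\gd\to0}\limsup_{n\to\infty}S_n(\gd)=0 .
\end{equation}
If \eqref{S0} holds, then $X_n$ is bounded and $\limsup X_n-\liminf X_n=0$. Conversely, if $X_n$ converges, then so does $S_n(\gd)$. We bound its limit by averaging:
\[
\frac1N\sum_{N<n\leq2N}S_n(\gd)\leq C\sum_i\frac{\bar W_N^2\,r_N^{(i)}}{N\bar u^{(i)}_N}\sum_{j\leq2\gd N}b^{(i)}_j\leq C\sum_i\gd^{2\kappa_i}
\]
for large $N$. This gives \eqref{S0}. Lemma \ref{lem:const} completes the proof.\qed

\section{Proof of Theorem \ref{thm:two}(i)}\label{sec:two}

\subsection{The tail of $\rho_1$}

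We claim that $q_n\sim n\gamma_n/\ga_1$; under \eqref{local} this is contained in \cite[Theorem 1.3]{AB}. It follows that $g$ is regularly varying if and only if $g_n\sim\gamma_n$.

If $\ga_1<1$, then \eqref{An} and \eqref{tauber} give $q_n\sim r_n^{(1)}/v_n^{(1)}$. The terms $i\geq2$ of $\gamma_n$ are negligible, because $nr_n/\mu_n\to\theta$.

If $\ga_1\geq1$, put $\gl^{(i)}_n=r^{(i)}_n/\mu^{(i)}_n$ and $\gl_n=\sum_i\gl_n^{(i)}=o(1/n)$. The claim is that $q_n\sim\gl_n/w_n$. By \eqref{incr},
\begin{equation}\label{deltaw}
\Delta w_n=-w_n\Big(\gl_n+\sum_io\big(h_n^{(i)}/\mu_n^{(i)}\big)\Big).
\end{equation}
For $\ga_1>1$ we have $h=r$, so $w_n-w_\infty\sim w_\infty n\gl_n/(\ga_1-1)$, and we conclude by \eqref{Frenk}, as in \cite{AB}. For $\ga_1=1$, \eqref{sumh} gives $\sum_{k\leq n}k\Delta w_k\sim-n^2w_n\gl_n$. Differentiating $\hat q=1/\widehat{\Delta w}$ gives $\widehat{Dq}=-\hat q^2\widehat{D\Delta w}$, and $\hat q(e^{-1/n})\sim1/w_n$. By Karamata's theorem $\sum_{k\leq n}kq_k\sim n^2\gl_n/w_n$, and the claim follows because $q$ is monotone.

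\subsection{Reduction to a bound on intervals}

Consider the following condition: for each $i$ with $\kappa_i=0$ and each $\eta>0$,
\begin{equation}\label{window}
r_{n-k}-r_n\leq C_\eta(k/n)^{1-\eta}q_nv_n\qquad(1\leq k\leq n/2).
\end{equation}
It holds if $J_n=O(\gamma_n)$. Indeed, for $k\leq n/16$, summing $J^{(i)}_m$ over $m\in(n-k,n+k]$ gives
\begin{equation}\label{window2}
v_n(r_{n-k}-r_n)\sum_{j\leq k}(a*a)_j\leq Ckq_n/n .
\end{equation}
The sum is at least $c/\bar v_k^2$ by \eqref{An}, and $\bar v$ is slowly varying. For $k>n/16$, use $r_n\leq Cq_nv_n$.

If $g$ is regularly varying, the SRT holds for each process as in Section \ref{sec:main}, and Lemma \ref{lem:lower} gives $J_n=O(\gamma_n)$. So both sides of the equivalence imply \eqref{window}, and Theorem \ref{thm:two}(i) reduces to the next statement.

\begin{proposition}\label{prop:J}
Let $\ga_1>0$ and $\ga_2\geq1$. If \eqref{window} holds, or if all the means are finite, then $g_n=J_n+o(\gamma_n)$.
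\end{proposition}

\subsection{Proof of Proposition \ref{prop:J} for $\ga_1<1$}\label{sec:less}

Here $\gb=\ga_1$, and $\kappa_i=0$ only for $i=1$. Let $\Omega=\bar W^s$, with $s\in(1,2)$ and $s\gb<1$. For $i=1$, the kernel in \eqref{H} has index $(2-s)\gb-1>-1$, and $q_nv_n\sim r_n$. Summing over dyadic blocks and using \eqref{window} with $\eta$ small, we bound the left side of \eqref{H} by $C\gd^c\bar u_n/\Omega_n$ for large $n$. This gives both \eqref{CD} and \eqref{H}. For $i\geq2$ the hypotheses of Lemma \ref{lem:holder} are automatic.

So Proposition \ref{prop:lin} applies. As $w_nq_n^2/\gamma_n$ has a positive finite limit, $(g_n-J_n)/\gamma_n$ converges. To identify the limit, we sum over $(N,2N]$. For $i=1$, the partial sums of $a*a$ are slowly varying, so
\[
\sum_{N<n\leq2N}J^{(1)}_n\sim v_NA_N^2(r_N-r_{2N})\sim q_N-q_{2N}.
\]
For $i\geq2$, the corresponding sum is at most $Cv_NA_N^2r_N\leq C(Nw_Nq_N)(Nu_Nr_N)q_N=o(q_N)$. Hence the limit is $0$.\qed

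\subsection{Proof of Proposition \ref{prop:J} for $\ga_1\geq1$}

Either hypothesis gives $h_n=O(q_nv_n)$ for every $i$. By \eqref{incr} and \eqref{deltaw},
\begin{equation}\label{lip}
\Delta u^{(i)}_n=-u^{(i)}_n\big(\gl^{(i)}_n+o(\gl_n)\big),\qquad\Delta w_n\sim-w_n\gl_n .
\end{equation}
Moreover $\sum_{k\leq n}kg_k\sim\sum_{k\leq n}q_k\sim1/w_n$, which is slowly varying.

\smallskip
{\bf Asymptotics of $a$.} For any sequence $x$,
\[
Lx_n=q_nx_n+\sum_{k\leq n/2}g_k\Delta_kx_n-\sum_{0\leq m<n/2}g_{n-m}(x_m-x_n).
\]
For $x=w$, the left side vanishes, and by \eqref{lip} the first sum is $\sim-\gl_n\sim-q_nw_n$. So the second sum is $o(q_nw_n)$. Its terms with $m\geq\gep n$ also add up to $o(q_nw_n)$. After shifting, we get
\begin{equation}\label{nonconc2}
\sum_{m<\gep n}g_{n-m}\bar w_m\leq(C\gep+o(1))\,q_nw_n .
\end{equation}
For $x=u^{(i)}$, \eqref{nonconc2} and \eqref{Rsize} show that the second sum is $o(q_nu_n)$. Evaluating the first sum by \eqref{lip}, we obtain
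\begin{equation}\label{an}
a_n=u_n\big(e_n+o(q_n)\big),\qquad\text{where }e^{(i)}_n=(\gl_n-\gl_n^{(i)})/w_n .
\end{equation}
Since $A_n\sim1/v_n$ is slowly varying, $(a*a)_n=2u_n(e_n+o(q_n))/v_n$.

\smallskip
{\bf The main terms.} We have
\[
v_np_n=nJ^{(i)}_n-v_n\sum_{j\leq n/8}j(a*a)_jf_{n-j}+v_n\sum_{k<7n/8}kf_k(a*a)_{n-k}.
\]
The last term is $2e_n+o(q_n)$, because $\sum_{k\leq n}kf_k\sim1/u_n$ is slowly varying. In the middle term, $j(a*a)_j\leq Cj\gl_j/v_n^2$, where $j\gl_j\to0$, and $f_{n-j}=o(r_n)$ for fixed $j$. So that term is $o(r_n/v_n)=o(q_n)$. Now $\sum_ie_n^{(i)}\sim(d-1)q_n$, and $(q*q)_{n-1}\sim2q_n/w_n$ by \eqref{svconv}. Thus \eqref{leibniz} becomes
\[
nw_nL^2R_n=n(g_n-J_n)+o(q_n).
\]

\smallskip
{\bf The remainder.} We must show that $L^2R_n=o(q_n/(nw_n))$. Terms of size $O(q_n^2)$ are negligible, since $nw_nq_n\to0$. By \eqref{lip}, \eqref{bulk} holds with $\omega_k=k\gl_n$, and $\sum_{k\leq n}g_k\omega_k\leq Cq_n$. So the pairs $k,l\leq n/4$ contribute $O(q_n^2)$. So do the pairs $k,l>n/4$, because $R$ is bounded.

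For $k\leq n/4<l$, write $\Delta_k\Delta_lR_n=\Delta_kR_n-\Delta_kR_{n-l}$. The first part is $O(\omega_k)$ and contributes $O(q_n^2)$. For the second, \eqref{lip} gives $\Delta Dx_m\sim x_m$ for $x=w,u^{(i)},\ind$. Hence $n|\Delta R_m|$ is at most $C\bar w_m/w_n$ for all $m\leq n$, and tends to $0$ uniformly in $m\in[\gep n,n]$. By \eqref{nonconc2},
\[
\sum_{l>n/4}g_l|\Delta_kR_{n-l}|\leq k\max_{3n/4\leq n'\leq n}\ \sum_{l>n/4}g_l|\Delta R_{n'-l}|=k\cdot o(q_n/n).
\]
Summing against $g_k$ gives $o(q_n/(nw_n))$.\qed

\begin{rem}
Under \eqref{local}, $J_n^{(i)}\sim v_nA_n^2f_n\sim\ga_ir_n/(nv_n)$ if $\kappa_i=0$, and $J_n^{(i)}\leq Cv_nA_n^2f_n=o(\gamma_n)$ if $\kappa_i>0$. So $J_n\sim\gamma_n$.
\end{rem}

\section{Proof of Theorem \ref{thm:two}(ii)}\label{sec:zero}

Take $i=1$ throughout. The sequence $v$ is slowly varying, and by Lemma \ref{lem:holder} it is $\Omega$-smooth with $\Omega_n=(n+1)^{1/4}$ and envelope $\bar v=\prod_{l\geq2}\bar u^{(l)}$. The sequence $U$ is slowly varying and unbounded. Since $W_n\geq cv_nU_n$ and $W_{2n}-W_n\leq Cv_n(U_{2n}-U_n)$, $W$ is slowly varying too, and $q_n\sim1/W_n$.

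We need two elementary facts. First, let $y\geq0$ have slowly varying partial sums $Y$, and let $\phi\geq0$ be slowly varying. Splitting the convolution at $n/2$ gives
\begin{equation}\label{split}
(1+o(1))Y_n\phi_n\leq(y*\phi)_n\leq(1+o(1))Y_n\phi_n+C\phi_n\max_{n/2\leq k\leq n}ky_k .
\end{equation}
Second, for a nonnegative sequence $e$,
\begin{equation}\label{boot}
e_n=o\big(1+\max_{k\leq n}e_k\big)\quad\Longrightarrow\quad e_n\to0 .
\end{equation}

\smallskip
{\bf Comparing $ng_n$ and $v_np_n$.} Let $x=Du$, so that $Dw=vx$. By \eqref{ident} and direct expansion,
\[
ng_n-v_np_n=2\sum_{k\leq n}g_k\,\Delta_kv_n\,Lx_{n-k}+\sum_{k+l\leq n}g_kg_l\,(\Delta_k\Delta_lv_n)\,x_{n-k-l}.
\]
Suppose that
\begin{equation}\label{star}
x\text{ is slowly varying}\qquad\text{and}\qquad Lx_n=O(x_nq_n).
\end{equation}
By \eqref{smooth}, $|\Delta_kv_m|\leq Ck^{1/4}(m-k+1)^{-1/4}\bar v_{m-k}$ for $k\leq m$. Put
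\[
B_n=\max_{n/2\leq n'\leq n}\ \sum_{l\leq n'}g_l\Big(\frac ln\Big)^{1/8}\Big(\frac n{n'-l+1}\Big)^{1/2}.
\]
By Potter's bounds, the first sum is $O(v_nx_nq_nB_n)$. In the second we may take $k\leq l$, and then
\[
|\Delta_k\Delta_lv_n|\,x_{n-k-l}\leq Cv_nx_n\Big(\frac kn\Big)^{1/8}\Big(\frac ln\Big)^{1/8}\Big(\frac n{n-k-l+1}\Big)^{1/2}.
\]
Since $\sum_{k\leq n}g_k(k/n)^{1/8}\leq Cq_n$, we conclude that
\begin{equation}\label{comm}
|ng_n-v_np_n|\leq Cnw_nq_nB_n .
\end{equation}
Note that $B_n\leq Cq_n\max_{l\leq n}(lg_l/q_l)$, and that $B_n=o(q_n)$ if $lg_l/q_l\to0$.

\smallskip
{\bf Necessity.} Let $g$ be regularly varying. Then $w$ and $u=w/v$ are regularly varying, necessarily with index $-1$. So $x$ is slowly varying, $g_n\sim w_nq_n^2=o(q_n/n)$, and $B_n=o(q_n)$. Also
\[
v_nLx_n=(w*Dg)_n-\sum_{k\leq n}g_k\,\Delta_kv_n\,x_{n-k}=O(nw_nq_n),
\]
by \eqref{split} and the bound on $\Delta_kv$. Thus \eqref{star} holds, and \eqref{comm} gives $v_np_n\sim ng_n$. So $p$ is slowly varying.

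\smallskip
{\bf Sufficiency.} Let $p$ be slowly varying. We have $x=w*w*p$, so $nw_n\geq(1+o(1))v_np_nW_n^2$ by \eqref{split}. As $W$ is slowly varying, this forces $v_np_nW_n\to0$. Put $e_n=nw_n/W_n$. For $n/2\leq k\leq n$ we have $k(w*w)_k\leq CW_n^2\max_{n/4\leq j\leq n}e_j$. So \eqref{split} gives $e_n\leq Cv_np_nW_n(1+\max_{j\leq n}e_j)$, and $e_n\to0$ by \eqref{boot}. Now \eqref{split} gives $x_n\sim W_n^2p_n$ and $Lx_n=(w*p)_n\sim W_np_n$. Thus \eqref{star} holds, and $v_np_n\sim nw_nq_n^2$.

By \eqref{comm}, $ng_n/q_n\leq Ce_n(1+\max_{l\leq n}lg_l/q_l)$. By \eqref{boot}, $ng_n/q_n\to0$. Hence $B_n=o(q_n)$, and \eqref{comm} gives $ng_n\sim v_np_n$.\qed

\begin{rem}
If $f$ is regularly varying, then $(u*Df)_n\sim U_n\,nf_n$ is slowly varying and tends to $0$. We have $Da=a*u*Df-u*Dg\leq a*(u*Df)$, so \eqref{split} and \eqref{boot} give $na_n=o(A_n)$. Hence $p_n\sim A_n^2\,nf_n$ is slowly varying.
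\end{rem}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

Take $i=1$, and let $t_n$ be the right side of \eqref{K}. Write $(\ref{K})_M$ for that condition with a kernel $M$ in place of $K$. Both $K$ and $a*a$ have partial sums $\sim v_n^{-2}$. So \eqref{K} implies \eqref{window}, by \eqref{window2} with $K$ in place of $a*a$. Regular variation of $g$ also implies \eqref{window}, which we may therefore assume.

For identical laws, $J_n=dJ_n^{(1)}$ and $\gamma_n\sim dv_nt_n$. For $\ga_1<1$, $\gamma_n\sim v_nt_n$, and $J_n^{(i)}=o(\gamma_n)$ for $i\geq2$. Indeed, Proposition \ref{prop:lin}(a) applies by Section \ref{sec:less}; the terms $j\leq\gd n$ are controlled by \eqref{C}, and the others by $nu^{(i)}_nr^{(i)}_n\to0$. In both cases, $g$ is regularly varying if and only if $(\ref{K})_{a*a}$ holds.

To change kernels, we use a compactness argument modeled on the proof of the renewal theorem in \cite{EFP}.

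\begin{lemma}\label{lem:CD}
Let $M$ be $K$ or $a*a$, and suppose that $M$ is summable or regularly varying with index $-1$. Then $(\ref{K})_M$ implies $f_n/t_n\to1/\sum_jM_j$, with $1/\infty=0$.
\end{lemma}

\begin{proof}
As $M_0=1$, $\limsup f_n/t_n\leq1$. Take any subsequence along which $f_{n+m}/t_n\to\phi_m\in[0,1]$ for all $m\in\mathbb Z$. If $M$ is summable, then $M*\phi=1$ by dominated convergence. Otherwise,
\[
1-(M*\phi)_m=\lim_{k\to\infty}\lim_n\ t_n^{-1}\sum_{k<j\leq(n+m)/8}M_jf_{n+m-j}.
\]
The right side does not depend on $m$, because $M_{j+1}\sim M_j\to0$. In both cases $M*\phi$ is a finite constant.

Suppose $\psi\geq0$ and $a*\psi$ is a finite constant. Then $\psi$ is bounded, and $\hat a(1-\hat f)=1-\hat g$ gives $\psi=g*\psi$. Since $g$ is an aperiodic probability law, the bounded solutions of this equation on $\mathbb Z$ are constant \cite{ChD}. The same reasoning applies to $r^{(l)}$ in place of $a$, using $\hat r(1-z)=1-\hat f$. Removing the factors of $M$ one at a time, we find that $\phi$ is constant. Its value is $1/\sum_jM_j$.
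\end{proof}

If $\tau^{(2)},\dots,\tau^{(d)}$ have finite means, both kernels have sum $v_\infty^{-2}$. By the lemma and dominated convergence, both conditions are then equivalent to $f_n\sim\ga_1r_n/n$, that is, to regular variation of $f$.

Otherwise the kernels are not summable, and $\gl'_n=\sum_{l\geq2}r_n^{(l)}/\mu_n^{(l)}$ has index $-1$. We claim that
\begin{equation}\label{afinal}
a_n\sim\gl'_n/v_n .
\end{equation}
Given this, \eqref{svconv} yields $(a*a)_n\sim2\gl'_n/v_n^2\sim K_n$. By the lemma, either condition implies $f_n=o(t_n)$. So bounded values of $j$ play no role, and the two conditions are equivalent.

For identical laws, \eqref{afinal} is \eqref{an}. Let $\gb=\ga_1<1$. From $Lu=a$ and $Lw_n=0$,
\[
\frac{a_n}{n\gl'_nu_nq_n}=\sum_{k\leq n}\frac{g_k}{q_n}\,\frac{u_{n-k}}{u_n}\,y_{n-k},\qquad y_m=\frac{v_m-v_n}{nv_n\gl'_n}.
\]
Fix a small $\eta$. By \eqref{incr} and \eqref{sumh} for the processes $l\geq2$, $y_m-\log(n/m)\to0$ uniformly in $m\in[\gep n,n]$. Summing over dyadic blocks, they also give
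\[
|y_m|\leq C\Big(1-\frac mn\Big)^{1-\eta}\Big(\frac n{m+1}\Big)^\eta\qquad(0\leq m\leq n).
\]
So the terms $k\leq\gep n$ contribute $O(\gep^{1-\eta-\gb})$. Next, $g_n=J_n^{(1)}+o(\gamma_n)$, \eqref{window} and \eqref{An} give $q_{n-k}-q_n\leq Cq_n(k/n)^{1-\eta}$ for $k\leq n/4$. So the terms $n-k\leq\gep n$ contribute $O(\gep^{\gb-3\eta})$. The sum therefore converges to
\[
\int_0^1(1-t)^{\gb-1}\log\Big(\frac1{1-t}\Big)\gb t^{-1-\gb}\,dt=\int_0^1t^{-\gb}(1-t)^{\gb-1}\,dt=\frac\pi{\sin(\pi\gb)} .
\]
Since $nu_nv_nq_n\to\sin(\pi\gb)/\pi$, this proves \eqref{afinal}.\qed

\end{document}
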